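\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\conj}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
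\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Many lattices in $\PU(n,1)$ with the same profinite completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge2$ and all large $V$, we find $V^{c\log V}$ pairwise nonisomorphic, torsion-free, cocompact lattices in $\PU(n,1)$ of covolume at most $V$ that have the same profinite completion. They occur in each of $c\log V$ commensurability classes at once. For $n=2,3$ we find $e^{cV}$ such lattices, which is optimal up to a factor $\log V$ in the exponent.
\end{abstract}

\section{Introduction}\label{sec:Intro}

A finitely generated residually finite group $\Gam$ is \emph{profinitely rigid} if its profinite completion $\wh\Gam$ distinguishes it from all other such groups. Reid asked whether lattices in rank one Lie groups have this property \cite{Reid}. Lattices in $\PSL_2(\bbR)$ are distinguished from one another by their completions \cite{BCR}, and Xu recently proved the same for $\PSL_2(\bbC)$ \cite{Xu}. The situation for $\PU(n,1)$, $n\ge2$, is different. Stover \cite{Stover} found noncommensurable torsion-free cocompact lattices with isomorphic profinite completions, and he later found commensurable examples among the fundamental groups of fake projective planes \cite{StoverFPP}.

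The purpose of this paper is to measure how badly rigidity fails. Let $g_n(V)$ be the largest number of pairwise nonisomorphic, torsion-free, cocompact lattices in $\PU(n,1)$ of covolume at most $V$ with a common profinite completion. The families in \cite{Stover} can be arbitrarily large. However, they have one member for each real place of a number field, so their size is at most logarithmic in the covolume \cite[\S3.3]{Bel}. We know of no better lower bound for $g_n(V)$ in the literature. Our first result shows that $g_n$ grows faster than any polynomial. Commensurability is understood up to conjugation by an isometry of the ball $\bbB^n$.

\begin{thm}\label{thm:Main}
For each $n\ge2$ there is a constant $c>0$ with the following property. For all sufficiently large $V$, there are a profinite group $G$ and at least $c\log V$ commensurability classes of lattices in $\PU(n,1)$, each of which contains at least $V^{c\log V}$ pairwise nonisomorphic, torsion-free, cocompact lattices with covolume at most $V$ and profinite completion $G$.
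\end{thm}

In the two lowest dimensions the growth is at least exponential, already among the subgroups of a single Gromov hyperbolic group.

\begin{thm}\label{thm:Exp}
For $n=2,3$ there are a cocompact lattice $\Gam<\PU(n,1)$ and a constant $c>0$ such that, for all sufficiently large $m$, the group $\Gam$ has at least $e^{cm}$ pairwise nonisomorphic torsion-free subgroups of index at most $m$ with isomorphic profinite completions.
\end{thm}

Gelander \cite{Gel} showed that for $n\ge 2$ the total number of manifold quotients of $\bbB^n$ of volume at most $V$ is at most $V^{CV}$. With Mostow rigidity, this gives the following.

\begin{cor}\label{cor:Growth}
For $n=2,3$ there are $c,C>0$ so that $e^{cV}\le g_n(V)\le e^{CV\log V}$ for all large $V$. In particular, $\log g_n(V)=V^{1+o(1)}$.
\end{cor}

We expect the upper bound to be the truth for $n=2,3$, but we do not prove this; see Remark \ref{rem:Gap}. For $n\ge4$ a much wider gap remains.

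As in \cite{Stover} and the work of Milne and Suh \cite{MilneSuh}, the isomorphisms come from Serre's observation that conjugate varieties have the same \'etale fundamental group \cite{Serre}. Those papers conjugate congruence quotients. We instead let the Galois group act on noncongruence covers, and the main task is to bound its orbits from below.

For Theorem \ref{thm:Main} we use cyclic covers. The Albanese variety of a unitary Shimura variety has complex multiplication, by Murty--Ramakrishnan \cite{MR} for surfaces and by Liu \cite{Liu} in the precise form we need. Over a field of degree $d$, this yields orbits of size roughly $\ell^d$ on covers of degree $\ell$. We keep the volume under control with class field towers, an idea used to count lattices by Belolipetsky and Lubotzky \cite{BL}. For Theorem \ref{thm:Exp} we use Deligne--Mostow orbifolds that map onto a triangle orbifold; such maps were classified by Deraux \cite{Deraux}. The Galois action on covers of a hyperbolic triangle orbifold is faithful \cite{GJ}, but we need a quantitative statement. We get one from Kummer theory and the device of Bogomolov and Tschinkel \cite{BT} for absorbing ramification at torsion points of elliptic curves.

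The paper is organized as follows. Section \ref{sec:Prelim} bounds the number of mutually isomorphic subgroups of a lattice and recalls Liu's theorem. Theorem \ref{thm:Main} is proved in \S\ref{sec:All} and Theorem \ref{thm:Exp} in \S\ref{sec:Low}.

\section{Preliminaries}\label{sec:Prelim}

Throughout, $n\ge2$. If $\Gam$ is a lattice, taking closures is a bijection from its finite index subgroups to the open subgroups of $\wh\Gam$, and the closure of $\Del$ is $\wh\Del$. Thus subgroups whose closures lie in one $\Aut(\wh\Gam)$-orbit have isomorphic profinite completions. We will need to know that few of them are isomorphic. A bound of the following kind appears in \cite[\S5]{BL}; we give a direct proof in our case.

\begin{lem}\label{lem:Mult}
Let $\Gam<\PU(n,1)$ be a cocompact lattice. There is a constant $C$ such that a subgroup $\Del$ of index $m$ is isomorphic to at most $Cm^C$ finite index subgroups of $\Gam$.
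\end{lem}

\begin{proof}
Choose nonempty open sets $U_1,\dots,U_{n+2}\subset\partial\bbB^n$ such that any points $p_j\in U_j$ form a projective frame of $\bbP^n$. Conjugating a Schottky subgroup of $\Gam$ by high powers of suitable loxodromic elements gives Schottky subgroups $\Gam_j<\Gam$ of rank two with limit set in $U_j$. Fix $o\in\bbB^n$. All constants below are independent of $\Del$.

Two of the positive words of length $\lfloor\log_2m\rfloor+1$ in the generators of $\Gam_j$ lie in the same coset of $\Del$. So there is a nontrivial $a_j\in\Del\cap\Gam_j$ that moves $o$ a distance $O(\log 2m)$. An isometry commuting with every $a_j$ fixes their attracting fixed points, which form a projective frame. There are at most two such isometries.

Suppose that $\Del'\le\Gam$ has finite index and $\Del'\cong\Del$. By Mostow rigidity, $\Del'=g\Del g^{-1}$ for an isometry $g$. Write $g=\gamma h$, where $\gamma\in\Gam$ and $h$ moves $o$ a bounded distance. The elements $ha_jh^{-1}$ lie in $\Gam$ and move $o$ a distance $O(\log 2m)$, so there are polynomially many possibilities for them. They determine $h$ up to two choices. Finally, $h\Del h^{-1}$ has index $m$ in $\Gam$ by comparison of covolumes, so it has at most $m$ conjugates in $\Gam$.
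\end{proof}

We now recall the results we need from \cite[\S4 and Apps.\ C, D]{Liu}. Let $F\ne\bbQ$ be totally real and $E/F$ a totally imaginary quadratic extension. A superscript $1$ on $E$ or its adeles denotes the elements of relative norm one. Let $(\bfW,h)$ be a totally positive definite hermitian space of rank $n+1$ over $\bbA_E$ that is \emph{incoherent}, meaning that it does not come from a space over $E$. For each real embedding $\tau$ of $F$, there is a hermitian space $W_\tau$ over $E$ that has signature $(n,1)$ at $\tau$ and agrees with $\bfW$ at all other places.

A neat open compact subgroup $K<\U(\bfW)(\bbA_F^\infty)$ determines a smooth projective variety $S_K$ over $E$. Under any embedding $E\to\bbC$ extending $\tau$, its complex points are
\begin{equation}\label{eq:Unif}
\U(W_\tau)(F)\backslash\big(\bbB^n\times\U(\bfW)(\bbA_F^\infty)/K\big).
\end{equation}
The geometric components of $S_K$ form a torsor under $E^1\backslash(\bbA_E^\infty)^1/\det K$. By the reciprocity law for canonical models, $\Gal(\conj E/E)$ acts on them through its abelianization, and the Artin symbol of a finite idele $x$ acts by $(x/\conj x)^{\pm1}$. This action is transitive by Hilbert's Theorem 90.

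Call a unitary Hecke character $\mu$ of $E$ \emph{relevant} if it restricts on $\bbA_F^\times$ to the quadratic character of $E/F$ and its archimedean part is $z\mapsto\prod_{\phi\in\Phi_\mu}(\phi(z)/|\phi(z)|)^{-1}$ for a CM type $\Phi_\mu$. These are the conjugate symplectic characters of weight one in \cite{Liu}. For each finite place $v$ of $F$, let $\epsilon_v\in E_v^\times$ be an element of trace zero, taken modulo norms. The collection $\epsilon=(\epsilon_v)$ is \emph{$\mu$-admissible} if it is represented by some $e\in E^\times$ of trace zero with $\operatorname{Im}\phi(e)<0$ for all $\phi\in\Phi_\mu$.

The symplectic form $\Tr_{E_v/F_v}(\epsilon_vh)$, the standard additive character $\psi_v$ of $F_v$, and $\mu_v$ determine a Weil representation of $\U(\bfW)(F_v)$. Let $\omega(\mu_v,\epsilon_v)$ be its maximal quotient with trivial central character. This is a smooth representation, and it is nonzero since $n+1\ge3$ \cite[Lem.\ D.1]{Liu}. Suppose that $v$ is odd and unramified in $E$, that $\mu_v$ is unramified, and that some lattice is self-dual both for $h$ and for $\psi_v\circ\Tr(\epsilon_vh)$. Then the stabilizer of that lattice fixes a nonzero vector in $\omega(\mu_v,\epsilon_v)$; see \cite[\S3]{GR} and \cite[\S D.1]{Liu}. Set $\omega(\mu,\epsilon)=\bigotimes'_v\omega(\mu_v,\epsilon_v)$.

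\begin{thm}[Liu {\cite[Prop.\ 4.13, Thm.\ 4.15, Cor.\ 4.20]{Liu}}]\label{thm:Liu}
Fix a prime $\ell$ and an isomorphism $\iota:\bbC\to\conj\bbQ_\ell$. Then $H^1(S_{K,\conj E},\conj\bbQ_\ell)$ is a direct sum of characters of $\Gal(\conj E/E)$. If $\mu$ is relevant, $\epsilon$ is $\mu$-admissible, and $\omega(\mu,\epsilon)^K\ne0$, then the $\ell$-adic character attached to $\mu|\cdot|_E^{-1/2}$ occurs in this sum.
\end{thm}

When $\mu$ is unramified above $\ell$, the composition of this character with the Artin map is given on $(\calO_E\otimes\bbZ_\ell)^\times$ by
\begin{equation}\label{eq:Inertia}
u\longmapsto\prod_{\phi\in\Phi_\mu}(\iota\phi)(u)^{\pm1}.
\end{equation}
The sign depends only on the normalization of the Artin map.

\section{Examples in every dimension}\label{sec:All}

We begin by choosing the fields. Write $D_F$ for the absolute discriminant of $F$.

\begin{lem}\label{lem:Fields}
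There is a constant $C_0$ such that, for every power of two $d\ge4$, there is a totally real field $F$ of degree $d$ in which $2$ splits completely, with $D_F\le C_0^d$ and $|\Aut(F)|\le2$.
\end{lem}

\begin{proof}
Take distinct primes $q_1,\dots,q_{20}\equiv1\pmod{40}$ and set $L_0=\bbQ(\sqrt{q_1\cdots q_{20}})$. Let $S$ consist of the six places of $L_0$ above $2$, $5$, and $\infty$. Consider the maximal unramified $2$-extension of $L_0$ in which $S$ splits completely. By the Golod--Shafarevich criterion, it is infinite if its Galois group needs at least $2+2\sqrt{|S|+1}$ generators \cite[Thm.\ 5.1]{TV}. This holds, since the extension contains every $\sqrt{q_j}$. Hence there is a totally real field $L$ of degree $e=d/2$ in which $2$ and $5$ split completely, and whose root discriminant $\delta$ is that of $L_0$.

View $\calO_L$ as a lattice in $\bbR^e$. Its dual is the inverse different, whose nonzero elements have absolute norm at least $\delta^{-e}$, hence length at least $\sqrt e/\delta$. The covering radius of a lattice in $\bbR^e$ times the minimum of its dual is at most $e/2$ \cite{Ban}. Therefore every class in $\calO_L/5\calO_L$ contains an element $\beta$ with $\Tr(\beta^2)\le25\delta^2e/4$.

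Choose such a $\beta$ that is $0$ modulo one prime above $5$ and $2$ modulo all the others, and set $\alpha=1+8\beta^2$. Then $\alpha$ is totally positive and is a square at every place above $2$. It is a square at exactly one place above $5$. Its norm is at most $(1+50\delta^2)^e$ by the inequality of arithmetic and geometric means. So $F=L(\sqrt\alpha)$ is totally real of degree $d$, the prime $2$ splits completely in $F$, and $D_F\le D_L^2\,4^e(1+50\delta^2)^e$. Finally, $F$ has exactly two embeddings into $\bbQ_5$, and $\Aut(F)$ acts freely on them.
\end{proof}

Fix $F$ as in the lemma and set $E=F(i)$. Then $E/F$ is unramified at all odd places, and $E_v=\bbQ_2(i)$ for every $v\mid2$. Choose $\bfW$ to contain a self-dual lattice at each odd place. We make it incoherent by choosing its isometry class at a place above $2$.

Fix once and for all a lattice in each of the two hermitian spaces of rank $n+1$ over $\bbQ_2(i)$. Let $K=\prod K_v$, where $K_v$ is the stabilizer of a self-dual lattice for odd $v$, and $K_v$ is the principal congruence subgroup of level $2^s$ for the fixed lattice when $v\mid2$. For $s\ge2$ this group is neat. Let $\Phi_0$ be the CM type consisting of the embeddings of $E$ that fix $i$. For $\phi\in\Phi_0$, let $\Phi_\phi$ be obtained from $\Phi_0$ by replacing $\phi$ with $\conj\phi$.

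\begin{lem}\label{lem:Level}
One can choose $s\ge2$, depending only on $n$, so that the following holds. Each of the CM types $\Phi_0$ and $\Phi_\phi$ equals $\Phi_\mu$ for some relevant $\mu$ that is unramified outside $2$ and has $\omega(\mu,\epsilon)^K\ne0$ for a $\mu$-admissible $\epsilon$.
\end{lem}

\begin{proof}
The elliptic curve $y^2=x^3-x$ gives a Hecke character of $\bbQ(i)$ that is unramified outside $2$. Normalize it to be unitary, invert it if necessary, and compose with the norm from $E$. This gives a relevant character $\mu_0$ with CM type $\Phi_0$.

Let $R<\bbA_E^1$ be the open subgroup of elements that are units at all finite places and are congruent to $1$ modulo $4$. An element of $R\cap E^1$ is a root of unity by Kronecker's theorem, so the congruence forces it to be $1$. Hence the character $u\mapsto\phi(u_\infty)$ of $R$ extends to a character $\nu_\phi$ of $E^1\backslash\bbA_E^1$. The character
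\[
\mu_\phi(x)=\mu_0(x)\,\nu_\phi(x/\conj x)
\]
is relevant, has CM type $\Phi_\phi$, and is unramified outside $2$. For $v\mid2$, the character $\mu_{0,v}$ of $\bbQ_2(i)^\times$ is always the same, and $\nu_{\phi,v}$ factors through a fixed finite quotient of $\bbQ_2(i)^1$. So the components above $2$ of all our characters belong to a finite list that does not depend on $F$.

Let $\mu$ be one of these characters. For odd $v$, take $\epsilon_v=i/\delta_v$, where $\delta_v$ generates the different of $F_v$ over $\bbQ_p$. The chosen lattice is then self-dual for $\psi_v\circ\Tr(\epsilon_vh)$, so $\omega(\mu_v,\epsilon_v)^{K_v}\ne0$. By class field theory, the only obstruction to admissibility is that a product of norm residue symbols must equal $1$. We arrange this by the choice of $\epsilon_v$ at the places above $2$, which do not split in $E$.

At these places there are only finitely many possibilities for $(\bfW_v,\mu_v,\epsilon_v)$, independently of $F$. Each gives a nonzero smooth representation. Take $s$ so large that all of them have nonzero vectors fixed by the subgroup of level $2^s$.
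\end{proof}

Fix this $s$. Let $X$ be a component of $S_{K,\conj E}$ and $\Pi$ its \'etale fundamental group. For each real embedding $\tau$ of $F$, extend $\tau$ to $\conj E$. By \eqref{eq:Unif}, the complex points of $X$ under this embedding are $\Gam_\tau\backslash\bbB^n$, where
\[
\Gam_\tau=\U(W_\tau)(F)\cap g_\tau Kg_\tau^{-1}
\]
for some $g_\tau\in\U(\bfW)(\bbA_F^\infty)$. The group $\Gam_\tau$ is torsion-free and embeds in $\PU(n,1)$ as a cocompact lattice, and $\wh\Gam_\tau\cong\Pi$ for every $\tau$. Determinants of its elements are norm one units congruent to $1$ modulo $4$. Thus $\Gam_\tau<H(F)$, where $H=\SU(W_\tau)$.

\begin{lem}\label{lem:Vol}
There is a constant $C_1$, depending only on $n$, with $\vol(\Gam_\tau\backslash\bbB^n)\le C_1^d$. The lattices $\Gam_\tau$ lie in at least $d/2$ commensurability classes.
\end{lem}

\begin{proof}
By Prasad's formula \cite[Thm.\ 3.7]{Prasad}, the volume is at most a constant times
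\[
D_F^{\dim H/2}\,(D_E/D_F^2)^{a}\,b^d\prod_{v<\infty}e_v,
\]
where $a$ and $b$ depend only on $n$, and $e_v$ depends on the local group and its level subgroup. Here $D_F\le C_0^d$ and $D_E/D_F^2=4^d$. At an odd place with residue field $\bbF_q$, the level is hyperspecial and $e_v=q^{\dim H}/|H(\bbF_q)|\le(1-q^{-2})^{-n}$. These factors contribute at most $\zeta_F(2)^n\le\zeta(2)^{nd}$. There are $d$ places above $2$, and at these $e_v$ takes finitely many values, independently of $F$. This gives the bound.

The adjoint trace field of $\Gam_\tau$ is $\tau(F)\subset\bbR$, and it is a commensurability invariant \cite[Lem.\ 2.6]{PR}. There are $d/|\Aut(F)|\ge d/2$ distinct fields $\tau(F)$.
\end{proof}

For the next two results, $\ell$ is a prime with $\ell>\max\{D_F,n+1\}$. In particular, $\ell$ is unramified in $E$.

\begin{prop}\label{prop:Orbit}
Some $\Aut(\Pi)$-orbit contains at least $(\ell-1)^d$ open normal subgroups of index $\ell$.
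\end{prop}

\begin{proof}
Let $A\cong(\calO_E/\ell)^\times$ be the group of Teichm\"uller representatives in $(\calO_E\otimes\bbZ_\ell)^\times$. Its order is prime to $\ell$. The module $H^1(S_{K,\conj E},\bbZ_\ell)$ is torsion-free, so by Theorem \ref{thm:Liu} the Galois group acts on it through its abelianization. Hence $A$ acts on it through the Artin map.

For $u\in A$ we have $u/\conj u\in\det K$, so $A$ preserves each component of $S_{K,\conj E}$. It therefore acts on $H^1(X,\bbZ_\ell)=\Hom(\Pi,\bbZ_\ell)$, and each element acts by way of an automorphism of $\Pi$. The abelianized Galois group permutes the components transitively and commutes with $A$, so all components give isomorphic $A$-modules. By Theorem \ref{thm:Liu}, Lemma \ref{lem:Level}, and \eqref{eq:Inertia}, the space $H^1(X,\conj\bbQ_\ell)$ thus contains characters $\chi_0$ and $\chi_\phi$ of $A$ with
\[
\chi_0(u)/\chi_\phi(u)=(\iota\phi)(u/\conj u)^{\pm1}\qquad(\phi\in\Phi_0).
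\]

The $\bbF_\ell[A]$-module $M=\Hom(\Pi,\bbZ_\ell)/\ell\subseteq\Hom(\Pi,\bbF_\ell)$ is semisimple. Choose $f\in M$ with a nonzero component in each isotypic summand. Suppose that $u\in A$ preserves $\ker f$, so $uf=\lambda f$ for some $\lambda\in\bbF_\ell^\times$. Since $A$ is abelian, $u$ acts by $\lambda$ on the submodule generated by $f$, and hence on every simple constituent of $M$. Reduction is injective on roots of unity of order prime to $\ell$, so $\chi_0(u)=\chi_\phi(u)$ for all $\phi\in\Phi_0$.

It follows that $u/\conj u$ maps to $1$ under $\iota\phi$ for every $\phi\in\Phi_0$, and then also under $\iota\conj\phi$. Thus $u=\conj u$. The orbit of $\ker f$ therefore has size at least
\[
\frac{|(\calO_E/\ell)^\times|}{|(\calO_F/\ell)^\times|}\ \ge\ \prod_{v\mid\ell}(q_v-1)\ \ge\ (\ell-1)^d,
\]
where $q_v$ is the order of the residue field of $F$ at $v$.
\end{proof}

Since the lattices now vary with $d$, we need a uniform substitute for Lemma \ref{lem:Mult}.

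\begin{lem}\label{lem:Mult2}
There is a constant $C_2$, depending only on $n$, such that at most $C_2\vol(\Gam_\tau\backslash\bbB^n)$ normal subgroups of index $\ell$ in $\Gam_\tau$ are isomorphic to any given one.
\end{lem}

\begin{proof}
By strong approximation, the closure of $\Gam_\tau$ in $H(\bbA_F^\infty)$ is $K^1=g_\tau Kg_\tau^{-1}\cap H(\bbA_F^\infty)$. We claim that $K^1$ has no continuous quotient of order $\ell$. Its factors above $2$ are pro-$2$ groups. A factor at a place of odd residue characteristic $p$ is an extension of the perfect group $H(\bbF_q)$ by a pro-$p$ group. When $p=\ell$, the congruence filtration of this pro-$p$ group has the adjoint module as its successive quotients, and this module has no trivial quotient. The claim follows. Consequently every normal subgroup of index $\ell$ is dense in $\Gam_\tau$ for the congruence topology.

Let $\Del$ and $\Del'$ be isomorphic normal subgroups of index $\ell$. By Mostow rigidity they are conjugate by an isometry $g$. Conjugation by $g$ lifts to an automorphism $\alpha$ of the real algebraic group $H\otimes_{F,\tau}\bbR$. It maps a finite index subgroup of $\Del$ into $H(F)$, so it is defined over $F$ by Zariski density.

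Let $Z$ be the finite center of $H(F)$. Then $\alpha(\Del Z)=\Del'Z$, and $\alpha$ is a homeomorphism of $H(F)$ for the congruence topology. Taking closures gives $\alpha(\Gam_\tau Z)=\Gam_\tau Z$. Thus $g$ lies in the normalizer of $\Gam_\tau$ in the isometry group of $\bbB^n$. This normalizer is a lattice, and its covolume is bounded below in terms of $n$ by the Kazhdan--Margulis theorem. So it contains $\Gam_\tau$ with index at most $C_2\vol(\Gam_\tau\backslash\bbB^n)$, and this index bounds the number of possible $\Del'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Set $C=\max\{C_0,C_1,2\}$. For large $V$, let $d$ be the largest power of two with $C^d\le V^{1/4}$, so that $d\ge\log V/(8\log C)$. Choose a prime $\ell$ between $\sqrt V/2$ and $\sqrt V$. Then $\ell>\max\{D_F,n+1\}$. Let $G$ be one of the subgroups in the orbit given by Proposition \ref{prop:Orbit}.

For each $\tau$, that orbit gives at least $(\ell-1)^d$ normal subgroups of index $\ell$ in $\Gam_\tau$, all with profinite completion $G$. They are torsion-free and cocompact, and their covolume is at most $\ell C^d\le V$. By Lemma \ref{lem:Mult2} they represent at least
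\[
\frac{(\ell-1)^d}{C_2V^{1/4}}\ \ge\ V^{d/4}
\]
isomorphism classes when $V$ is large. By Lemma \ref{lem:Vol}, the choices of $\tau$ give at least $d/2$ commensurability classes. The theorem follows with $c=1/(32\log C)$.
\end{proof}

\section{Examples in dimensions two and three}\label{sec:Low}

Theorem \ref{thm:Exp} will follow from a statement about covers of the line. A \emph{Belyi cover} is a connected finite cover of $\bbP^1$ over $\conj\bbQ$ that is unramified outside $\{0,1,\infty\}$.

\begin{prop}\label{prop:Belyi}
There is a constant $c>0$ such that, for every power of two $N\ge2$, there is a Belyi cover $B\to\bbP^1$ of degree $m=4608N^2$ with the following properties.
\begin{enumerate}
\item All of its ramification indices divide $4$.
\item For any point $b\in B$ above a rational point of $\bbP^1\smallsetminus\{0,1,\infty\}$, the pointed cover $(B,b)$ has at least $2^{cN^2}/m$ nonisomorphic Galois conjugates.
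\end{enumerate}
\end{prop}

The construction uses the two elliptic curves
\[
\calE_1:\ y^2=x^3-x,\qquad\qquad\calE_2:\ y^2=x(x-1)(x-i).
\]
The points of $\calE_1$ with $x=i$ have order $4$. If $\xi$ is a root of the division polynomial $3x^4-6x^2-1$, the points of $\calE_1$ with $x=\xi$ have order $3$. Choose a point $a=(\xi,\eta)$ on $\calE_2$, set $k=\bbQ(i,\xi,\eta)$, and fix a prime $\frakp$ of $k$ above $3$. The curve $\calE_2$ has good reduction at $\frakp$. Let $z=-x/y$ be the parameter on its formal group.

\begin{lem}\label{lem:Point}
The point $a$ has infinite order and reduces to the origin modulo $\frakp$. Moreover, $z(a)$ is a uniformizer at $\frakp$.
\end{lem}

\begin{proof}
Normalize the valuation by $v(3)=1$. The Newton polygon gives $v(\xi)=-1/4$, so $v(\eta)=-3/8$ and $v(z(a))=1/8$. Since $3$ is unramified in $\bbQ(i)$ and $[k:\bbQ(i)]\le8$, this is the valuation of a uniformizer.

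The Hasse invariant of $\calE_2$ at $3$ is the unit $-(1+i)$, so the reduction is ordinary. Multiplication by $3$ in the formal group therefore triples any valuation less than $1/2$, and we get $v(z(9a))=9/8$. A nonzero torsion point of the formal group has valuation at most $1/2$ \cite[Thm.\ IV.6.1]{Sil}. Hence $a$ has infinite order.
\end{proof}

Let $\calP=\{P\in\calE_2(\conj\bbQ):NP=a\}$, a set of $N^2$ points, and let $k_N=k(\calP)$. The curve $\calE_2$ has $j$-invariant $128$, so it does not have complex multiplication. For a point $a$ of infinite order on such a curve, Kummer theory gives a constant $\kappa$ with $[k_N:k(\calE_2[N])]\ge N^2/\kappa$ for all $N$. This goes back to Bashmakov and Ribet; see \cite[Thm.\ 1.1]{LT}. In particular, every $P\in\calP$ has at least $N^2/\kappa$ conjugates over $k$.

\begin{lem}\label{lem:Indep}
The elements $y(P)$, $P\in\calP$, span a subspace of $k_N^\times/(k_N^\times)^2$ of dimension at least $N^2/4\kappa$.
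\end{lem}

\begin{proof}
Multiplication by $N$ is finite \'etale on the smooth model of $\calE_2$ at $\frakp$. Hence $k_N/k$ is unramified at every prime $\frakP$ above $\frakp$, and reduction modulo $\frakP$ maps $\calP$ bijectively onto the $N$-torsion of the special fiber. Let $P_\frakP\in\calP$ be the point that reduces to the origin. Multiplication by $N$ preserves valuations in the formal group, so $z(P_\frakP)$ is a uniformizer at $\frakP$.

On the smooth model, $y$ has a triple pole along the origin, simple zeros along the three points of order two, and no other zeros or poles. So the normalized valuation of $y(P)$ at $\frakP$ is $-3$ for $P=P_\frakP$, is $1$ for the other points of $P_\frakP+\calE_2[2]$, and is $0$ for all remaining $P\in\calP$.

We have $P_{\sigma\frakP}=\sigma P_\frakP$ for $\sigma\in\Gal(k_N/k)$. Thus we can choose primes $\frakP_1,\dots,\frakP_r$ above $\frakp$, with $r\ge N^2/4\kappa$, whose points $P_{\frakP_j}$ lie in distinct cosets of $\calE_2[2]$. Then $y(P_{\frakP_j})$ has odd valuation at $\frakP_l$ if and only if $j=l$. These $r$ elements are therefore independent modulo squares.
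\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Belyi}]
Let $Y\to\calE_2$ be the double cover $w^2=y$, which is branched exactly over $\calE_2[2]$. Let $D\subset Y$ consist of one point above each $P\in\calP$. This amounts to choosing a square root of each $y(P)$. By Lemma \ref{lem:Indep}, the set $D$ has at least $2^{N^2/4\kappa}$ conjugates under $\Gal(\conj\bbQ/k)$.

Consider the composition
\[
\theta:\ Y\longrightarrow\calE_2\xrightarrow{\ N\ }\calE_2\xrightarrow{\ x\ }\bbP^1.
\]
It has degree $4N^2$ and maps $D$ to $\xi$. Its ramification indices are $2$ over $0$, $1$, and $i$, and are $2$ or $4$ over $\infty$. It is unramified elsewhere.

Let $Z$ be the normalized fiber product of $\theta$ with $x:\calE_1\to\bbP^1$. The latter map is branched at $0,1,-1,\infty$. Since $\theta$ is unramified over $-1$, the curve $Z$ is geometrically irreducible. It is defined over $k$, as are its two projections. By Abhyankar's lemma, $Z\to Y$ is unramified over $D$, while $Z\to\calE_1$ has ramification indices at most $2$ and is branched only at points with $x\in\{i,\infty\}$.

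The preimage $D'\subset Z$ of $D$ has $2N^2$ points. This number is even, so there is a double cover $B\to Z$ branched exactly at $D'$. The points of $D'$ lie above $\calE_1[3]$, and $Z\to\calE_1$ is unramified there. Therefore $B\to\calE_1$ has degree $8N^2$, has ramification indices at most $2$, and is branched only over $\calE_1[12]$.

The map $x^2:\calE_1\to\bbP^1$ is a Belyi cover of degree $4$, with ramification indices $4,2,4$ over $0,1,\infty$. Hence
\[
Q\longmapsto x\big(12Q+(1,0)\big)^2
\]
is a Belyi cover $\calE_1\to\bbP^1$ of degree $576$ with the same indices. It is defined over $\bbQ$ and sends $\calE_1[12]$ to $1$. Composing it with $B\to\calE_1$ gives a Belyi cover of degree $m=4608N^2$ that satisfies (1).

For (2), let $b_0\in Z$ be the image of $b$. For $\sigma\in\Gal(\conj\bbQ/k)$, the conjugate $B^\sigma$ is a double cover of $Z$ branched at $\sigma D'$. Suppose that $(B^\sigma,\sigma b)$ and $(B^{\sigma'},\sigma'b)$ are isomorphic pointed covers of $\bbP^1$, and that $\sigma b_0=\sigma'b_0$. A map between connected covers is determined by the image of one point in an unramified fiber, so the isomorphism commutes with the maps to $Z$. Hence $\sigma D'=\sigma'D'$. There are at most $m$ possibilities for $\sigma b_0$, so each isomorphism class of pointed covers accounts for at most $m$ conjugates of $D$. This proves (2) with $c=1/4\kappa$.
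\end{proof}

We now introduce the lattices. Consider the weights
\[
(\mu_1,\dots,\mu_{n+3})=\begin{cases}\frac18(3,3,3,3,4)&\text{if }n=2,\\[2pt]\frac18(3,3,3,3,3,1)&\text{if }n=3.\end{cases}
\]
They sum to $2$, no subset of them sums to $1$, and every $k_{jl}=(1-\mu_j-\mu_l)^{-1}$, $j\ne l$, is a positive integer. Let $U=M_{0,n+3}$ be the moduli space of $n+3$ distinct ordered points on $\bbP^1$. Let $\gamma_{jl}$ be a loop around the boundary divisor $D_{jl}$ where the $j$th and $l$th points collide.

Deligne and Mostow \cite[Thms.\ 10.19, 11.4]{DM} showed that such weights determine a cocompact lattice $\Gam<\PU(n,1)$ for which $\Gam\backslash\bbB^n$ is the moduli space of stable weighted configurations, with $\bbB^n$ branching to order $k_{jl}$ over $D_{jl}$. Since the ball is simply connected,
\begin{equation}\label{eq:DM}
\Gam\cong\pi_1(U(\bbC))\big/\big\langle\!\big\langle\,\gamma_{jl}^{\,k_{jl}}\,\big\rangle\!\big\rangle.
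\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Exp}]
Fix a base point in $U(\bbQ)$. Then $\Gal(\conj\bbQ/\bbQ)$ acts on the \'etale fundamental group of $U_{\conj\bbQ}$, compatibly with its action on pointed covers. By \eqref{eq:DM}, the finite index subgroups of $\Gam$ correspond to the pointed connected covers of $U$ whose ramification indices over each $D_{jl}$ divide $k_{jl}$. The divisors $D_{jl}$ are defined over $\bbQ$, so this class of covers is Galois invariant. Thus the Galois group acts by automorphisms on $\wh\Gam$.

Let $\lambda:U\to M_{0,4}=\bbP^1\smallsetminus\{0,1,\infty\}$ be the cross ratio of the first four points. It is defined over $\bbQ$. It is a composition of fiber bundles with connected fibers, so it is surjective on fundamental groups. If $j,l\le4$, then $k_{jl}=4$ and $\lambda$ sends $\gamma_{jl}$ to a loop around a puncture. Otherwise it sends $\gamma_{jl}$ to a trivial loop. Hence a pointed Belyi cover with ramification indices dividing $4$ pulls back to a subgroup of $\Gam$ whose index is the degree of the cover. This operation is injective and Galois equivariant.

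Proposition \ref{prop:Belyi} now provides at least $2^{cN^2}/m$ subgroups $\Del<\Gam$ of index $m=4608N^2$ whose closures lie in one $\Aut(\wh\Gam)$-orbit.

It remains to remove torsion and count isomorphism classes. By Selberg's lemma, $\Gam$ has a torsion-free subgroup of some finite index $r$. Let $\Gam_0$ be the intersection of all subgroups of index at most $r$, and set $e=[\Gam:\Gam_0]$. Then $\Gam_0$ is torsion-free, and its closure is characteristic in $\wh\Gam$. So the groups $\Del\cap\Gam_0$ are torsion-free, have index at most $em$, and have isomorphic profinite completions.

Each $\Del$ is a union of at most $e$ cosets of $\Del\cap\Gam_0$, so at most $(em)^e$ of them have the same intersection with $\Gam_0$. Combined with Lemma \ref{lem:Mult}, this shows that the groups $\Del\cap\Gam_0$ represent at least $2^{cN^2}/m^{C}$ isomorphism classes, where $C$ is independent of $N$. This is exponential in $m$. Consecutive values of $m$ differ by a factor of $4$, so the theorem follows.
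\end{proof}

\begin{rem}\label{rem:Gap}
The covers in Proposition \ref{prop:Belyi} have solvable monodromy groups, and a finitely generated prosolvable group has at most exponential subgroup growth \cite[Ch.\ 3]{LS}. So no construction with solvable covers of a fixed ball quotient can improve on the order of growth in Theorem \ref{thm:Exp}. To reach the upper bound in Corollary \ref{cor:Growth} it would suffice, by the proof above, to find for all large $m$ a Belyi cover of degree at most $m$ with ramification indices dividing $4$ and $m^{cm}$ Galois conjugates. We have not been able to do this.
\end{rem}

\end{document}
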